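\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\title{On stars, Steiner stars, and a weighted average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The segments joining a center to all points of a finite set
$P\subset\RR^d$ form a {\em Steiner star}; they form a {\em star} if the
center belongs to $P$. The {\em star Steiner ratio} $\rho_d$ is the
supremum, over all $P$, of the length of a shortest star divided by that
of a shortest Steiner star. Dumitrescu, T\'oth and Xu proved
$\rho_2<1.3631$, $\rho_3<1.3833$, and a similar bound in every dimension,
by balancing two estimates, one of which rests on extremal theorems for
sums of distances on spheres.

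We give a simpler, self-contained proof. It takes a single average of the
stars, each weighted by the reciprocal of the distance from its center to
the Weber point. One application of the inequality of arithmetic and
geometric means then gives $\rho_2\leq 43/32=1.34375$ and
$\rho_3\leq 11/8=1.375$. A second short estimate of the same average
determines $\rho_d$ exactly for all $d\geq3$: it is the mean distance
between two points of the unit sphere, as had been conjectured. In
particular, $\rho_3=4/3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A facility that serves $n$ clients in $\RR^d$ with least total distance is
located at a {\em Weber point} of the clients. How much is lost if the
facility has to be placed at one of the clients? For a set $P$ of $n\geq2$
points, write $SS^*$ for the length of a shortest Steiner star, and
$\min S$ for the length of a shortest star. The {\em star Steiner ratio}
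$\rho_d$ is the supremum of $\min S/SS^*$ over all such $P\subset\RR^d$.
Similarly, $\eta_d$ is the supremum of $\min S/\max M$, where $n$ is even
and $\max M$ is the length of a longest matching of $P$.

Let $c_d$ be the mean distance between two independent uniform points of
the unit sphere in $\RR^d$; thus $c_2=4/\pi$ and $c_3=4/3$. Fekete and
Meijer~\cite{FM00} proved $\rho_d\leq\sqrt2$, and conjectured that
$\rho_d=c_d$ for $d=2,3$. After a first improvement in~\cite{DT08},
Dumitrescu, T\'oth and Xu~\cite{DTX} extended the conjecture to all
$d\geq2$ and proved
\begin{equation}\label{eq:old}
c_d\leq\rho_d\leq\Phi(c_d),\qquad\text{where}\quad
\Phi(c)=\frac{2\sqrt2-c}{1+\sqrt2-c}.
\end{equation}
Their main case is the plane, where $\Phi(c_2)=1.3630\ldots$.
Ismailescu and Park~\cite{IP} refined their approach to obtain
$\rho_2\leq1.3546$, and Jung~\cite{J} announced $\rho_2\leq4/3$.
(We know these two results only through the abstract~\cite{J}, and have not
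seen their proofs.)

The proof of~\eqref{eq:old} bounds $\min S$ in two ways. The star centered
nearest to the Weber point is handled by a lemma from~\cite{FM00}, which
depends on the optimality condition at the Weber point. The unweighted
average of all stars is handled by theorems of Fejes T\'oth~\cite{FT56},
Alexander~\cite{A72} and Bj\"orck~\cite{Bj56} on the largest sum of
distances among points of a sphere. The two bounds are then balanced.

Here we use one weighted average instead. It needs no optimality
condition, no theorem on sums of distances, and no balancing. In the plane
the proof reduces to one elementary inequality and the nonnegativity of a
sum of squares (Theorem~\ref{T1}). For $d\geq3$, the same average gives
$\rho_d=c_d$ (Theorem~\ref{T2}). Together the two theorems
imply~\eqref{eq:old} in every dimension. Table~\ref{table} compares the
bounds.

\begin{table}[hbtp]
\begin{center}
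\begin{tabular}{||c|c|c|c||}\hline
Ratio & Lower bound & Upper bound in \cite{DTX} & Upper bound here\\ \hline
$\rho_2$ & $4/\pi=1.2732\ldots$ & $1.3631$ &
 $43/32$ (Thm.~\ref{T1}), $4/3$ (Cor.~\ref{C1})\\ \hline
$\rho_3$ & $4/3=1.3333\ldots$ & $1.3833$ & $4/3$ \ $\dagger$\\ \hline
$\rho_4$ & $64/(15\pi)=1.3581\ldots$ & $1.3923$ &
 $64/(15\pi)$ \ $\dagger$\\ \hline
$\rho_5$ & $48/35=1.3714\ldots$ & $1.3973$ & $48/35$ \ $\dagger$\\
\hline\hline
$\eta_2$ & $4/3$ & $1.5739$ & $1.5397$\\ \hline
$\eta_3$ & $3/2$ & $1.9562$ & $1.8857$\\ \hline
\end{tabular}
\end{center}
\caption{\small Bounds marked $\dagger$ are tight. The lower bounds are
from~\cite{DTX,FM00}.}
\label{table}
\end{table}

The ingredients have precedents. Averaging over the stars appears
in~\cite{DTX}, and our weights are those of Weiszfeld's iteration for the
Weber point~\cite{W37}. Bounding a sum over pairs by discarding positive
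definite terms is a classical technique on spheres~\cite{S42,Y93}.
Positive semidefinite kernels in the radii, multiplied by the Gram matrix
of the directions, are used for Euclidean $k$-median in~\cite{BGH}.
The weight $1/|x|$ also yields positivity for the biharmonic operator in
$\RR^3$, whose fundamental solution is a multiple of the
distance~\cite{MM}. No result of these papers is needed below.

\section{Stars in the plane}\label{sec:plane}

The following setup is valid in any dimension. Let $P=\{p_1,\ldots,p_n\}$,
and let $S_i=\sum_j|p_i-p_j|$ be the length of the star centered at $p_i$.
Place the origin at a Weber point. If it belongs to $P$, then
$\min S=SS^*$, so assume it does not. Write $p_i=a_iq_i$ with $a_i>0$ and
$|q_i|=1$, so that $SS^*=\sum_j a_j$. Put
$$ x_{ij}=q_i\cdot q_j\in[-1,1],\qquad
y_{ij}=\frac{a_i}{a_j}+\frac{a_j}{a_i}\geq2,\qquad
T(x,y)=\sqrt{(y+2)(y-2x)}. $$
By the law of cosines, $(1/a_i+1/a_j)\,|p_i-p_j|=T(x_{ij},y_{ij})$.
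All double sums below run over the $n^2$ ordered pairs $(i,j)$, including
those with $i=j$.

Give the star $S_i$ the weight $1/a_i$. Symmetrizing in $i$ and $j$, we get
$$ \min S\cdot\sum_i\frac1{a_i}\leq\sum_i\frac{S_i}{a_i}
=\frac12\sum_{i,j}T(x_{ij},y_{ij}),\qquad
SS^*\cdot\sum_i\frac1{a_i}=\frac12\sum_{i,j}y_{ij}. $$
Therefore
\begin{equation}\label{eq:avg}
\frac{\min S}{SS^*}\leq
\frac{\sum_{i,j}T(x_{ij},y_{ij})}{\sum_{i,j}y_{ij}}.
\end{equation}

The weights help because $T(x,y)/y\to1$ as $y\to\infty$. Pairs of points at
very different distances from the origin are thus harmless, and need no
separate argument.

\begin{theorem}\label{T1}
In the plane,
$$ \frac4\pi\leq\rho_2\leq\frac{43}{32}=1.34375<\Phi(c_2). $$
\end{theorem}

\begin{proof}
Let $x\in[-1,1]$ and $y\geq2$, and set $\lambda=(3+x)/2\in[1,2]$. By the
inequality of arithmetic and geometric means,
\begin{align*}
T(x,y)&\leq\frac{\lambda(y-2x)}{2}+\frac{y+2}{2\lambda}
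=\frac12\Big(\lambda+\frac1\lambda\Big)(y-2)+\lambda(1-x)+\frac2\lambda\\
&=\frac12\Big(\lambda+\frac1\lambda\Big)(y-2)+\frac52-\frac32x
+\Big(\frac12-\frac1{4\lambda}\Big)(1-x^2).
\end{align*}
On $[1,2]$, the coefficients of $y-2$ and of $1-x^2$ are both largest at
$\lambda=2$. Hence
\begin{equation}\label{eq:key}
T(x,y)\leq\frac54\,y-\frac32\,x+\frac38\,(1-x^2).
\end{equation}

If $\alpha_i$ is the polar angle of $q_i$, then
$x_{ij}=\cos(\alpha_i-\alpha_j)$, and
$$ \sum_{i,j}\cos k(\alpha_i-\alpha_j)
=\Big(\sum_i\cos k\alpha_i\Big)^2+\Big(\sum_i\sin k\alpha_i\Big)^2\geq0. $$
For $k=1$ this gives $\sum x_{ij}\geq0$. For $k=2$ it gives
$\sum(1-x_{ij}^2)\leq n^2/2\leq\frac14\sum y_{ij}$.
Summing~\eqref{eq:key} over all pairs, we find that the quotient
in~\eqref{eq:avg} is at most $\frac54+\frac38\cdot\frac14=\frac{43}{32}$.

For the lower bound, take a regular $n$-gon inscribed in the unit circle.
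It has $SS^*\leq n$, and each of its stars has length
$\sum_{k=1}^{n}2\sin(k\pi/n)=(4/\pi+o(1))\,n$.
\end{proof}

Inequality~\eqref{eq:key} also suffices for the bound of~\cite{DTX} in
$\RR^3$. There $\sum x_{ij}=|\sum q_i|^2\geq0$, and the $3\times3$ matrix
$A=\sum q_iq_i^{\top}$ satisfies
$\sum x_{ij}^2=\operatorname{tr}(A^2)\geq(\operatorname{tr}A)^2/3=n^2/3$.
Thus $\rho_3\leq\frac54+\frac38\cdot\frac13=1.375<\Phi(c_3)=1.3832\ldots$.

\section{Stars in space}\label{sec:space}

For $d\geq3$, the average~\eqref{eq:avg} gives the exact ratio. We first
show that its numerator does not decrease when every $x_{ij}$ is replaced
by the cosine of the angle between two random directions, and expectations
are taken. We then compare numerator and denominator term by term.

We use two elementary facts about Gram matrices. The entries of a Gram
matrix have nonnegative sum, since
$\sum\langle v_i,v_j\rangle=|\sum v_i|^2$. Also, the entrywise product of
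Gram matrices is a Gram matrix (Schur), since
$\langle v_i,v_j\rangle\langle w_i,w_j\rangle
=\langle v_i\otimes w_i,v_j\otimes w_j\rangle$.

\begin{theorem}\label{T2}
For every $d\geq3$ we have $\rho_d=c_d$. In particular, $\rho_3=4/3$.
\end{theorem}

\begin{proof}
In the setup of Section~\ref{sec:plane}, put
$$ s_{ij}=\frac{1+x_{ij}}2\in[0,1],\qquad
t_{ij}=\frac4{y_{ij}+2}=\frac{4a_ia_j}{(a_i+a_j)^2}\in(0,1], $$
so that $T(x_{ij},y_{ij})=(4/t_{ij})\sqrt{1-t_{ij}s_{ij}}$.
Let $u$ be a uniform random unit vector, and let $s=(1+q\cdot u)/2$ for a
fixed unit vector $q$. Whatever $q$ is, $s$ has density proportional to
$(s(1-s))^{(d-3)/2}$ on $(0,1)$, and $c_d=\EE|q-u|=2\,\EE\sqrt{1-s}$.
Define $h(t)=\EE\sqrt{1-ts}$. By~\eqref{eq:avg}, the bound $\rho_d\leq c_d$
will follow from
\begin{equation}\label{eq:chain}
\sum_{i,j}\frac4{t_{ij}}\sqrt{1-t_{ij}s_{ij}}
\;\leq\;\sum_{i,j}\frac4{t_{ij}}\,h(t_{ij})
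\;\leq\;c_d\sum_{i,j}y_{ij}.
\end{equation}

\smallskip\noindent{\em The first inequality.}
The binomial series $\sqrt{1-z}=1-\sum_{k\geq1}\gamma_kz^k$ has all
$\gamma_k>0$ and converges uniformly on $[0,1]$. With $m_k=\EE s^k$, the
middle sum in~\eqref{eq:chain} minus the left one equals
$$ 4\sum_{k\geq1}\gamma_k\sum_{i,j}t_{ij}^{\,k-1}\,(s_{ij}^k-m_k). $$
So it suffices to show that $(t_{ij})$ and $(s_{ij}^k-m_k)$ are Gram
matrices. The first is the Gram matrix of the functions
$r\mapsto2a_i\sqrt r\,e^{-a_ir}$ in $L^2(0,\infty)$. For the second, let
$\varphi(q)$ be the $k$th tensor power of $(1,q)/\sqrt2\in\RR^{d+1}$, and
let $w=\EE\varphi(u)$. Then
$\langle\varphi(q_i),\varphi(q_j)\rangle=s_{ij}^k$. Moreover,
$\langle\varphi(q),w\rangle=m_k$ for every unit vector $q$, and averaging
over $q$ gives $\langle w,w\rangle=m_k$. Hence
$s_{ij}^k-m_k=\langle\varphi(q_i)-w,\varphi(q_j)-w\rangle$.

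\smallskip\noindent{\em The second inequality.}
Since $d\geq3$, integration by parts gives
$$ \int_0^1s^{\frac{d-1}2}(1-s)^{\frac{d-4}2}\,\mathrm{d}s
=\frac{d-1}{d-2}\int_0^1s^{\frac{d-3}2}(1-s)^{\frac{d-2}2}\,\mathrm{d}s, $$
and therefore
\begin{equation}\label{eq:slope}
\EE\frac{s}{\sqrt{1-s}}=\frac{d-1}{d-2}\cdot\frac{c_d}2\leq c_d.
\end{equation}
By concavity of the square root, for $0<t\leq1$,
$$ h(t)\leq\EE\left(\sqrt{1-s}+\frac{(1-t)s}{2\sqrt{1-s}}\right)
\leq c_d\Big(1-\frac t2\Big). $$
Thus $(4/t_{ij})\,h(t_{ij})\leq c_d\,(4/t_{ij}-2)=c_d\,y_{ij}$, which
completes the proof of~\eqref{eq:chain}.

\smallskip\noindent{\em The lower bound.}
As in~\cite{DTX,FM00}, we spread the points over the unit sphere. Choose
$p_1,p_2,\ldots$ on it independently and uniformly. Almost surely, the
functions $q\mapsto\frac1n\sum_{j\leq n}|q-p_j|$ converge to $c_d$ on a
countable dense subset of the sphere. They are $1$-Lipschitz, so they
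converge uniformly on the sphere. The first $n$ points therefore have
$\min S=(c_d+o(1))\,n$, while $SS^*\leq n$.
\end{proof}

A planar set has the same $\min S$ and $SS^*$ when viewed in $\RR^3$,
because projecting a center onto the plane lengthens no segment. Hence
$\rho_2\leq\rho_3$. For even $n$, Fekete and Meijer~\cite{FM00} proved that
$SS^*\leq\frac2{\sqrt3}\max M$ in the plane and $SS^*\leq\sqrt2\max M$ in
$\RR^3$. We obtain the following bounds, the first of which is the one
announced in~\cite{J}.

\begin{corollary}\label{C1}
We have
$$ \rho_2\leq\frac43,\qquad \eta_2\leq\frac8{3\sqrt3}<1.5397,\qquad
\eta_3\leq\frac{4\sqrt2}3<1.8857. $$
\end{corollary}

It remains to recover the asymptotic statements of~\cite{DTX}. The
recurrence for $c_d$ that we derive below is theirs.

\begin{theorem}\label{T3}
For every $d\geq2$,
$$ \sqrt2\,e^{-\frac1{8(d-1)}}\leq c_d\leq\sqrt2\,e^{-\frac1{8d}}. $$
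Both $c_d$ and $\rho_d$ tend to $\sqrt2$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Since $c_d=\EE\sqrt{2-2\,q\cdot u}$ and $\EE(q\cdot u)^2=1/d$, we have
$c_d\to\sqrt2$. Then $\rho_d\to\sqrt2$ by Theorem~\ref{T2}. Evaluating
$2\,\EE\sqrt{1-s}$ by the beta integral gives
$$ c_d=\frac{2\,\Gamma(\frac d2)\,\Gamma(d-1)}
{\Gamma(\frac{d-1}2)\,\Gamma(d-\frac12)},
\qquad\text{so}\qquad\frac{c_{d+2}}{c_d}=\frac{4d^2}{4d^2-1}. $$
Hence $\ln(\sqrt2/c_d)$ is the sum of $\ln\frac{4k^2}{4k^2-1}$ over
$k=d,d+2,d+4,\ldots$. Each term lies between $\frac1{4k^2}$ and
$\frac1{4k^2-1}$, and so between $\frac1{4k(k+2)}$ and
$\frac1{4(k-1)(k+1)}$. The last two series telescope to $\frac1{8d}$ and
$\frac1{8(d-1)}$.
\end{proof}

On $[1,\sqrt2]$ the function $\Phi$ is increasing, and
$$ \Phi(c)-c=\frac{(\sqrt2-c)(2-c)}{1+\sqrt2-c}\geq0. $$
So Theorems~\ref{T1} and~\ref{T2} give~\eqref{eq:old} for all $d\geq2$.
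The explicit estimates of~\cite[Theorem~3]{DTX}, namely
$$ \sqrt2\,e^{-\frac1{4(2d-3)}}\leq\rho_d\leq
\Phi\Big(\sqrt2\,e^{-\frac1{5(2d-1)}}\Big), $$
now follow from~\eqref{eq:old} and Theorem~\ref{T3}. For the lower
estimate, use $4(2d-3)\leq8(d-1)$. For the upper one, use $8d\leq5(2d-1)$
if $d\geq3$, and $4/\pi<\sqrt2\,e^{-1/15}$ if $d=2$.

The only step in the proof of Theorem~\ref{T2} that fails for $d=2$
is~\eqref{eq:slope}, where the expectation becomes infinite. We therefore
leave the exact planar value open.

\begin{conjecture}[Fekete and Meijer~\cite{FM00}]
$\rho_2=4/\pi$.
\end{conjecture}

\begin{thebibliography}{99}
\small

\bibitem{A72} R.~Alexander, On the sum of distances between $n$ points on a
sphere, {\em Acta Math. Acad. Sci. Hungar.} {\bf 23} (1972), 443--448.

\bibitem{Bj56} G.~Bj\"orck, Distributions of positive mass, which maximize a
certain generalized energy integral, {\em Ark. Mat.} {\bf 3} (1956),
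255--269.

\bibitem{BGH} J.~Byrka, Y.~Guo, Y.~S.~Hu, S.~Li, Y.~Shin, P.~Vajanopath,
C.~Wan and Z.~Wang, Iterative randomized rounding for $k$-median in general
and Euclidean metrics, arXiv:2610.31229 (2026).

\bibitem{DT08} A.~Dumitrescu and Cs.~D.~T\'oth, On stars and Steiner stars,
in {\em Proc. 19th ACM-SIAM Symposium on Discrete Algorithms}, 2008.

\bibitem{DTX} A.~Dumitrescu, Cs.~D.~T\'oth and G.~Xu, On stars and Steiner
stars.~II, arXiv:0806.4858 (2008).

\bibitem{FT56} L.~Fejes T\'oth, On the sum of distances determined by a
pointset, {\em Acta Math. Acad. Sci. Hungar.} {\bf 7} (1956), 397--401.

\bibitem{FM00} S.~P.~Fekete and H.~Meijer, On minimum stars and maximum
matchings, {\em Discrete Comput. Geom.} {\bf 23} (2000), 389--407.

\bibitem{IP} D.~Ismailescu and J.~Park, Improved upper bounds for the
Steiner ratio, {\em Discrete Optim.} {\bf 11} (2014).

\bibitem{J} W.~Jung, A new upper bound for the Steiner ratio, project
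abstract, Society for Science,\\
{\tt abstracts.societyforscience.org/Home/PrintPdf/11362}.

\bibitem{MM} S.~Mayboroda and V.~Maz'ya, Boundedness of the gradient of a
solution and Wiener test of order one for the biharmonic equation,
arXiv:1508.04492.

\bibitem{S42} I.~J.~Schoenberg, Positive definite functions on spheres,
{\em Duke Math. J.} {\bf 9} (1942), 96--108.

\bibitem{W37} E.~Weiszfeld, Sur le point pour lequel la somme des distances
de $n$ points donn\'es est minimum, {\em T\^ohoku Math. J.} {\bf 43} (1937),
355--386.

\bibitem{Y93} V.~A.~Yudin, The minimum of potential energy of a system of
point charges, {\em Discrete Math. Appl.} {\bf 3} (1993), 75--81.

\end{thebibliography}

\end{document}
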